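# An effective Tanaka finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The criteria of Tanaka and of Marini–Medori–Nacinovich decide whether the prolongation of a graded nilpotent Lie algebra $\mathfrak m$ is finite-dimensional, but not where it ends. We prove that the height of a finite prolongation is bounded by a polynomial in $N=\dim\mathfrak m$ when the depth is fixed. For fundamental algebras of arbitrary depth, both height and dimension are at most singly exponential in $N$. In depth two the height is $O(N^4\log N)$, and it can be quadratic in $N$.

## 1. Introduction

Let $\Bbbk$ be a field of characteristic zero. Let $\mathfrak m=\mathfrak g_{-\mu}\oplus\dots\oplus\mathfrak g_{-1}$ be a graded Lie algebra of dimension $N\ge2$ and depth $\mu$, and put $\mathfrak n=[\mathfrak m,\mathfrak m]$. It is *fundamental* if $\mathfrak g_{-1}$ generates it.

Fix a Lie algebra $\mathfrak g_0$ of degree-zero derivations of $\mathfrak m$. The *prolongation* $\mathfrak g=\bigoplus\mathfrak g_p$ is defined recursively: for $p\geq1$, $\mathfrak g_p$ is the space of degree $p$ derivations $\mathfrak m\to\mathfrak g_{<p}$. Its *height* is $\nu=\sup\{p:\mathfrak g_p\ne0\}$. The $\mathfrak L$-prolongation of [MMN] is the case where $\mathfrak g_0$ consists of the derivations whose restriction to $\mathfrak g_{-1}$ lies in $\mathfrak L$.

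Let $\mathfrak c=\bigoplus\mathfrak c_p$ be the centralizer of $\mathfrak n$ in $\mathfrak g$.

### Known results

For fundamental $\mathfrak m$, Tanaka [T] proved that $\mathfrak g$ is finite-dimensional if and only if $\mathfrak c$ is. By Spencer's criterion [S], this is equivalent to the following condition (see also [DR, OW]).

> **Rank condition.** No element of $\mathfrak c_0\otimes\bar\Bbbk$ has rank one on $\mathfrak g_{-1}\otimes\bar\Bbbk$.

The main theorem of [MMN] (Theorem 6.1) expresses this condition by an explicit matrix. Doubrov and Zelenko [DZ2], following Naruki, recently extended Tanaka's theorem to non-fundamental $\mathfrak m$ and its graded modules. These statements give no bound on $\nu$ or $\dim\mathfrak g$.

In [DZ1], Doubrov and Zelenko asked how large $\nu$ and $\dim\mathfrak g$ can be when they are finite. They constructed examples with $\mu=N-4$ and $\nu=\lfloor(\mu+1)^2/4\rfloor-2$, whose dimension $\mathrm{Fib}_{N-1}+N+2$ is exponential in $N$. CR examples of depth two with arbitrarily large height appear in [GM].

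In depth one, standard commutative algebra gives $\nu\le N-2$ (see §5). I know of no published upper bound covering all pairs $(\mathfrak m,\mathfrak g_0)$ of a given depth $\mu\geq2$. The general degree bounds for Gröbner bases in enveloping algebras [AL] are doubly exponential in $N$, even for fixed depth.

### New results

Put $\beta=\min(2^\mu,\mu N)$.

**Theorem A.** Let $R=N$ if $\mathfrak m$ is fundamental, and $R=(\mu N)^2$ otherwise. Put
$$h=R^{110\mu^2\beta}.$$
The following are equivalent:

1. $\dim\mathfrak c<\infty$;
2. $\dim\mathfrak g<\infty$;
3. $\mathfrak g_p=0$ for all $p\ge h$, and $\dim\mathfrak g\le N(h+1)^N$.

For fundamental $\mathfrak m$, they are also equivalent to the rank condition, and to the single equality $\mathfrak g_h=0$.

Thus finite prolongations of fixed depth satisfy
$$\nu\le N^{O_\mu(1)},\qquad \log\dim\mathfrak g=O_\mu(N\log N).$$
For fundamental algebras of any depth, $\log\dim\mathfrak g=O(N^5\log N)$. Together with [DZ1], this shows that the largest finite dimension is $\exp(N^{\Theta(1)})$.

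**Theorem B.** Finite prolongations of fundamental algebras of depth two satisfy $\nu=O(N^4\log N)$, with an absolute constant. For every $k\ge1$ there is such a pair $(\mathfrak m,\mathfrak g_0)$ with $N=7k$ and $4k^2\le\nu<\infty$.

So the linear bound of depth one already fails in depth two. The constants are not optimized. I do not determine the exact exponent in depth two, or whether one polynomial bounds the height for all depths.

Theorem A comes from a statement about modules. In this statement and in §§2–4 we reverse the grading, so $\mathfrak m=\mathfrak m_1\oplus\dots\oplus\mathfrak m_\mu$. Write $U=U(\mathfrak m)$.

**Theorem C.** Let $M=\bigoplus_{j\ge0}M_j$ be a graded $U$-module with $r$ homogeneous generators. Suppose that $M/\mathfrak nM$ vanishes in degrees $>d$. If $R\ge\max(2,N,\mu,r,d)$ is an integer, then $M$ vanishes in degrees $>R^{110\mu^2\beta}$.

The proof does not use Tanaka's theorem. We cut a truncation of $M$ into pieces on which nonzero central elements of small degree are nearly invertible. On each piece we prove a quantitative form of Bernstein's inequality.

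Two classical ideas are adapted. Proposition 2 is modelled on Pukanszky's jump indices and Dixmier's structure theory of quotients of $U$ (see [CG, D]). Lemma 4 is Joseph's argument for Bernstein's inequality (see [C, Ch. 9]).

## 2. Quotients of the enveloping algebra

Fix $R$ as in Theorem C and put $\kappa=R^{6\mu^2}$. All dimensions are over $\Bbbk$.

Let $A\neq0$ be a finite-dimensional graded quotient algebra of $U$, with centre $C$. We use the same letters for elements of $\mathfrak m$ and their images in $A$. A *central product of cost $e$* is a product of nonzero homogeneous elements of $C$ whose degrees sum to $e$. The product itself may be zero.

Choose a homogeneous basis $Y_1,\dots,Y_N$ of $\mathfrak m$, of degrees $w_1\ge\dots\ge w_N$. Write $u\cdot a$ for the adjoint action of $U$ on $A$, extended $C$-linearly to $C\otimes U$. Put
$$A^{(s)}=\{a\in A:U_{>s}\cdot a=0\}.$$
Then $A^{(0)}=C$, $\mathfrak m\subset A^{(\mu-1)}$, and $U_j\cdot A^{(s)}\subset A^{(s-j)}$.

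Take commuting variables $x_i$ of weight $w_i$, and set
$$\hat a=\exp\Big(\sum_i x_i\operatorname{ad}Y_i\Big)a=\sum_\alpha(u_\alpha\cdot a)\,x^\alpha .$$
The $u_\alpha$ form a basis of $U$, with $u_\alpha\equiv Y^\alpha/\alpha!$ modulo shorter products. The map $a\mapsto\hat a$ is a homomorphism of $C$-algebras. We have $a\in A^{(s)}$ exactly when $\hat a$ has weight at most $s$, and then the coefficients of weight $s$ are central. In particular, $A^{(s)}A^{(t)}\subset A^{(s+t)}$.

**Cramer's rule.** Let $a_1,\dots,a_m\in A^{(j)}$, and let $I$ be a set of $m$ indices $i$ with $w_i=j$. Put $\eta=\det([Y_i,a_l])\in C$; the empty determinant is $1$. The adjugate matrix gives $C$-linear combinations $p_i$ of the $a_l$ such that $[Y_i,p_i]=\eta$ and $[Y_{i'},p_i]=0$ for distinct $i,i'\in I$.

If we border the matrix by an element $a\in A^{(j)}$ and an index $k\notin I$ with $w_k=j$, its determinant becomes
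$$\eta[Y_k,a]-\sum_{i\in I}[Y_k,p_i][Y_i,a].\tag{1}$$

**Lemma 1.** Let $1\le s<\mu$. Let $b\in A^{(s)}$ be homogeneous of degree $e$, with $[\mathfrak m_s,b]=0$. There are a central product $\delta$ of cost at most $N(e+s)$, and an element $P$ of the $C$-algebra generated by $U_{>0}\cdot b$, such that
$$\delta^{\mu^2}b-P\in A^{(s-1)}.$$
One can take $P$ homogeneous, of the same degree as $\delta^{\mu^2}b$.

*Proof.* For $1\le j<s$, consider the matrix $([Y_i,u\cdot b])$, where $w_i=j$ and $u$ runs through a basis of $U_{s-j}$. Its entries are central of degree $e+s$. Choose a nonzero minor of maximal size in each of these matrices. Let $\delta$ be the product of these minors, and $I$ the set of all indices $i$ that they use. The cost of $\delta$ is at most $N(e+s)$.

Apply Cramer's rule to each minor and multiply by the other minors. For $i\in I$ this gives a $C$-linear combination $p_i\in A^{(w_i)}$ of elements of $U_{s-w_i}\cdot b$. It satisfies $[Y_i,p_i]=\delta$, and $[Y_{i'},p_i]=0$ for the other $i'\in I$ with $w_{i'}=w_i$. For $k\notin I$ put
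$$H_k=\delta\otimes Y_k-\sum_{i\in I,\ w_i=w_k}[Y_k,p_i]\otimes Y_i\ \in C\otimes U .$$

Let $G^{(t)}$ be the $C$-module of those $a\in A^{(t)}$ with $(H_ku)\cdot a=0$ for all $k\notin I$ and $u\in U_{t-w_k}$. Then $b\in G^{(s)}$: for $w_k<s$ this follows from (1) and maximality, and for $w_k=s$ it is the hypothesis. Consequently $p_i\in G^{(w_i)}$.

Moreover $G^{(t)}G^{(t')}\subset G^{(t+t')}$. Indeed, in the Leibniz expansion of $(H_ku)\cdot(aa')$, a term vanishes unless the operators applied to $a$ and $a'$ have degrees exactly $t$ and $t'$. In the remaining terms one of the two operators begins with $H_k$, so they vanish too.

For $a\in A^{(t)}$, let $\sigma_t(a)\in C[x]$ be the weight $t$ part of $\hat a$, with $x_k=0$ for $k\notin I$. If $\alpha$ is supported in $I$ and has weight $s$, then the ordered monomial $p^\alpha$ lies in $G^{(s)}$, and
$$\sigma_s(p^\alpha)=\delta^{|\alpha|}x^\alpha+\text{terms of higher ordinary degree}.$$
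Start with $b$. For $m=1,\dots,s$ in turn, multiply by $\delta^m$ and subtract a $C$-combination of the $p^\alpha$ with $|\alpha|=m$, so as to remove the terms of ordinary degree $m$ from $\sigma_s$. We obtain
$$b'=\delta^{s(s+1)/2}b-P'\in G^{(s)},\qquad\sigma_s(b')=0 .$$

Now take a product $Y_{i_1}\cdots Y_{i_m}$ of degree $s$. Multiply it by $\delta^m$ and express each $\delta Y_k$, $k\notin I$, through $H_k$. Modulo shorter products of degree $s$, the result is a $C$-combination of elements $H_ku$ and of elements $u_\alpha$ with $\alpha$ supported in $I$. Both kinds annihilate $b'$. By induction on $m$,
$$\delta^{m(m+1)/2}(Y_{i_1}\cdots Y_{i_m})\cdot b'=0 .$$
Hence $\delta^{s(s+1)/2}b'\in A^{(s-1)}$. Since $s(s+1)\le\mu^2$, the assertion follows after multiplying by a power of $\delta$ and taking a homogeneous component. ∎

The next result says that, up to a denominator of controlled degree, $A$ grows over $C$ like a polynomial ring.

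**Proposition 2.** There are an integer $q\ge0$ and a central product $\theta$ of cost at most $\kappa$ with the following properties.

- (a) For $t\ge1$, $\theta^tA_{\le t}$ lies in a $C$-submodule of $A$ with at most $(\kappa t)^q$ generators.
- (b) For $L\ge1$ and $z\in C$, we have $\dim zA^{(\mu NL)}\ge L^q\dim z\theta^LC$.
- (c) If $q=0$, then $\theta\mathfrak n=0$ in $A$.

*Proof.* Let $S_j\subset A$ be the $C$-algebra generated by $\mathfrak m_{>j}$, and put $T_k=\sum_{i<k}CY_i+S_{w_k}$. Then
$$CY_i+T_i\subset T_k\quad(i<k),\qquad U_{>0}\cdot(CY_k+T_k)\subset S_{w_k}.\tag{2}$$

*Construction.* We perform rounds $s=\mu-1,\dots,1$, in which some indices are declared *free*. Before round $s$, each index $k$ that is not yet free carries a homogeneous element
$$b_k\in(\gamma_kY_k+T_k)\cap A^{(s)},\qquad \deg b_k\le\Delta_s:=R^{6(\mu-s)-5},$$
where $\gamma_k$ is a central product of cost $\deg b_k-w_k$. Zero elements keep their assigned degrees. Initially $b_k=Y_k$ and $\gamma_k=1$.

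In round $s$, fix the matrix $([Y_i,b_k])_{w_i=s}$ formed from the elements present at the start of the round. Go through the indices $k$ in increasing order, maintaining a nonzero minor $\eta$ with column set $I$, initially empty. With the $p_i$ of Cramer's rule for this minor, put
$$b'_k=\eta b_k-\sum_{i\in I}[Y_i,b_k]p_i\ \in(\eta\gamma_kY_k+T_k)\cap A^{(s)}.$$
This element is homogeneous, and $\deg b_k'+s\le 2N\Delta_s$. There are two cases.

- Suppose $[Y_i,b'_k]\neq0$ for some $i$ with $w_i=s$. Let $\pi(k)$ be the least such $i$; it is not in $I$. Declare $k$ free, and put $f_k=b'_k$ and $c_k=[Y_{\pi(k)},f_k]$. Add row $k$ and column $\pi(k)$ to the minor. By (1), the new minor is $\pm c_k\ne0$.
- Otherwise apply Lemma 1 to $b_k'$, and use $\delta^{\mu^2}b'_k-P$ as $b_k$ in the next round. By (2) it has the required form. Its degree is at most $2N\Delta_s+2\mu^2N^2\Delta_s\le\Delta_{s-1}$.

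After the last round, $b_k\in C$ for each non-free $k$. Therefore
$$\gamma_kY_k\in T_k\qquad(k\text{ not free}).\tag{3}$$

Let $q$ be the number of free indices. Put $\Delta=\Delta_0$, $v=N\Delta^{\mu-1}$, and
$$\gamma=\prod_{k\text{ not free}}\gamma_k,\qquad\theta=\gamma^v\prod_{k\text{ free}}c_k .$$
The cost of $\theta$ is at most $vN\Delta\le\kappa$. Also $2v\le\kappa$.

*Proof of (a) and (c).* Give $Y_k$ the *size* $k\Delta^{\mu-w_k}\le v$, and a word the sum of the sizes of its letters. Sizes increase strictly with $k$.

Relation (3) is homogeneous of degree at most $\Delta$. So it expresses $\gamma_kY_k$ over $C$ through letters $Y_i$ with $i<k$, and words of length at most $\Delta$ in letters with $w_i>w_k$. All of these have size smaller than $Y_k$. Replacing two letters by their commutator also lowers size.

Let $F_m$ be the $C$-span of the words of size at most $m$. Let $F'_m$ be the $C$-span of those among them that are ordered and contain only free letters. We have shown that $\gamma F_m\subset F'_m+F_{m-1}$, so $\gamma^mF_m\subset F'_m$.

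Now $A_{\le t}\subset F_{vt}$, and $F'_{vt}$ has at most $(vt+1)^q\le(\kappa t)^q$ generators. This proves (a). If $q=0$, then $\theta\mathfrak m\subset F'_v=C$, which proves (c).

*Proof of (b).* Order monomials in $x$ first by weight. For equal weights, let the monomial of smaller ordinary degree be larger. Break the remaining ties lexicographically, with $x_1>x_2>\cdots$. This order is compatible with multiplication. The leading term of $\hat f_k$ is $c_kx_{\pi(k)}$, and $\pi$ is injective.

Choose a subspace $C'\subset C$ that multiplication by $z\theta^L$ maps bijectively onto $z\theta^LC$. Consider a sum $\sum_\alpha zy_\alpha f^\alpha$, where $0\le\alpha_k<L$ and the $y_\alpha\in C'$ are not all zero. It lies in $zA^{(\mu NL)}$.

Among the $\alpha$ with $y_\alpha\ne0$, take the one for which $\prod x_{\pi(k)}^{\alpha_k}$ is largest. After applying $a\mapsto\hat a$ to the sum, this monomial has coefficient $zy_\alpha\prod c_k^{\alpha_k}$. That coefficient divides $z\theta^Ly_\alpha\ne0$. So the sum is nonzero, which proves (b). ∎

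## 3. Regular modules and majorants

In this section $M\neq0$ satisfies the hypotheses of Theorem C and is finite-dimensional. By the graded Nakayama lemma we may take its generators in degrees at most $d$.

All quotients are graded. For a quotient $Q$ of $M$, put $A(Q)=U/\operatorname{Ann}Q$.

Call $Q\neq0$ *$D$-regular* if every nonzero homogeneous central $c\in A(Q)$ satisfies $\dim cQ\ge(1-\deg c/D)\dim Q$. Kernel dimensions are subadditive under composition. Hence a central product $\theta$ of cost at most $e$ then satisfies
$$\dim\theta Q\ge(1-e/D)\dim Q.\tag{4}$$

**Lemma 3.** Let $Q$ be a quotient of $M$, and let $\rho\ge0$. Suppose that $\dim Q'\le\rho\dim A(Q')$ for every $D$-regular quotient $Q'$ of $Q$ with $\mathfrak nQ'\ne0$. Then
$$\dim Q_{>t}\le\rho\dim A(Q)\qquad\text{for }t\ge d+D\ln\dim M .$$

*Proof.* We use induction on $\dim Q$, the case $Q=0$ being trivial. Choose a nonzero homogeneous central $c\in A=A(Q)$ that minimizes
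$$\ln\dim cQ+\deg c/D .$$
Comparison with $1$ gives $\deg c\le D\ln\dim M$.

Put $Q'=Q/\ker c$. Multiplication by $c$ identifies $Q'$ with $cQ$ and $A(Q')$ with $cA$, up to a shift of degrees. If $c'\in A(Q')$ is nonzero, homogeneous and central, then so is $cc'\in A$. Minimality gives
$$\dim c'Q'\ge \exp(-\deg c'/D)\dim Q',$$
so $Q'$ is $D$-regular.

If $\mathfrak nQ'=0$, then $Q'_{>d}=0$, and so $(cQ)_{>t}=0$. Otherwise $\dim cQ\le\rho\dim cA$ by hypothesis. By induction, $\dim(Q/cQ)_{>t}\le\rho\dim A/cA$. Adding the two estimates proves the lemma. ∎

**Lemma 4.** Let $A=A(Q)$. If $a\in A^{(s)}$ annihilates $Q_{\le s+d}$, then $a=0$.

*Proof.* Suppose $a\ne0$. Take the largest $j\le s$ with $U_j\cdot a\ne0$, and a nonzero $c\in U_j\cdot a$. Then $c$ is central. It is a sum of terms $u'au''$ with $\deg u''\le s$, so it annihilates $Q_{\le d}$. Since $Q_{\le d}$ generates $Q$, we get $cQ=0$. This contradicts faithfulness. ∎

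A *majorant* for $Q$ is a finitely supported function $\omega:\mathbb Z_{>0}\to\mathbb R_{\ge0}$ such that
$$\dim Q/\mathcal IQ\le\sum_t\omega(t)\dim(U/\mathcal I)_{\le t}$$
for every graded two-sided ideal $\mathcal I\subset U$. It is then a majorant for every quotient of $Q$.

**Lemma 5.** Let $\mathfrak z\subset\mathfrak m$ be a graded ideal whose image lies in the centre $C$ of $A=A(Q)$. Let $\omega$ be a majorant for $\bar Q=Q/\mathfrak zQ$.

Let $E\subset E'$ be finite-dimensional $C$-modules. Write $EQ_{\le j}$ for the image of $E\otimes Q_{\le j}$ in $E'\otimes_CQ$, and define $EA_{\le j}\subset E'\otimes_CA$ in the same way. Then for every $J$,
$$\dim EQ_{\le J}\le\sum_t\omega(t)\dim EA_{\le\min(t,J)} .$$

*Proof.* Form the associated graded spaces
$$\mathcal A=\bigoplus_j EA_{\le j}/EA_{\le j-1},\qquad\mathcal Q=\bigoplus_j EQ_{\le j}/EQ_{\le j-1}.$$
The graded $U$-bimodule $\mathcal A$ is a quotient of $E\otimes U$, with $E$ in degree zero. A complete flag of subspaces of $E$ therefore filters $\mathcal A$ with successive quotients $U/\mathcal I_i$, for graded two-sided ideals $\mathcal I_i$.

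There is a natural graded surjection $\mathcal A\otimes_UQ\to\mathcal Q$. It factors through $\mathcal A\otimes_U\bar Q$, because $e\otimes zy=ze\otimes y$ has lower filtration degree for homogeneous $z\in\mathfrak z$ and $y\in Q$. By right exactness,
$$\dim\mathcal Q_{\le J}\le\sum_i\dim\bar Q/(\mathcal I_i+U_{>J})\bar Q\le\sum_t\omega(t)\sum_i\dim(U/\mathcal I_i)_{\le\min(t,J)} .$$
The inner sum on the right is $\dim\mathcal A_{\le\min(t,J)}$. ∎

**Proposition 6.** Let $Q,\mathfrak z,\omega$ be as in Lemma 5. Let $B_p\ge1$ satisfy $\sum_t\omega(t)t^p\le B_p^p$ for all integers $p\ge1$. Suppose that $\mathfrak nQ\ne0$ and that $Q$ is $6\kappa^2L$-regular for an integer $L\geq1$. Then for all $p\ge1$,
$$\dim Q\le(B'_p/L)^p\dim A,\qquad\text{where }B'_p=\max_{1\le i\le p}(4\kappa B_i)^{2-i/p}.$$

*Proof.* Take $q$ and $\theta$ from Proposition 2. The top-degree component of the image of $\mathfrak n$ in $A$ contains a nonzero central element $z$ of degree at most $\mu$. By (4), $\theta z\ne0$. Hence $q\ge1$, by Proposition 2(c).

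Put $J=\kappa L$ and $\chi=\dim\theta^{2J}C$. If $E=\theta^JE'$, then Proposition 2(a) gives
$$\dim EA_{\le t}\le(\kappa t)^q\dim E'\qquad(1\le t\le J).\tag{5}$$
We use this for two choices of $E'$.

First take $E'=\theta^{2J}C$. It is cyclic, so $\dim E'\otimes_CA\le\dim A$. Multiplication maps $EQ$ onto $\theta^{3J}Q$, which has dimension at least $\frac12\dim Q$ by (4). Apply Lemma 5 with a cutoff exceeding all degrees involved, and use (5) for $\kappa t\le L$. This gives
$$\tfrac12\dim Q\le\chi\sum_{\kappa t\le L}\omega(t)(\kappa t)^q+\dim A\sum_{\kappa t>L}\omega(t).\tag{6}$$

Next take $E'=Q^*$. Each $a\in A^{(\mu NL)}$ defines the functional $e\otimes y\mapsto e(ay)$ on $E'\otimes_CQ$. If it vanishes on $EQ_{\le J}$, then $\theta^JaQ_{\le J}=0$. Since $J\ge\mu NL+d$, Lemma 4 then gives $\theta^Ja=0$. Proposition 2(b), Lemma 5 and (5) now yield
$$L^q\chi\le\dim\theta^JA^{(\mu NL)}\le\dim EQ_{\le J}\le(\kappa B_q)^q\dim Q.\tag{7}$$

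The first inequality of (7) also gives $\chi\le L^{-q}\dim A$. For $p\le q$, (6) therefore implies
$$\dim Q\le2\dim A\sum_t\omega(t)(\kappa t/L)^p\le(4\kappa B_p/L)^p\dim A,\tag{8}$$
as required.

Now let $p>q$. If $L\le(4\kappa B_q)^2$, use (8) with exponent $q$, together with
$$(4\kappa B_q/L)^q\le(4\kappa B_q)^{2p-q}L^{-p}\le(B'_p/L)^p .$$
If $L>(4\kappa B_q)^2$, then by (7) the first term on the right of (6) is at most
$$(\kappa B_q)^{2q}L^{-q}\dim Q\le\tfrac14\dim Q .$$
Hence $\dim Q\le4\dim A\sum_{\kappa t>L}\omega(t)\le4(\kappa B_p/L)^p\dim A$, which suffices. ∎

## 4. Proof of Theorem C

The cases $\mu=1$ and $M=0$ are trivial, so exclude them. Put $h=R^{110\mu^2\beta}$.

It suffices to find $t$ with $R\le t\le h/2$ such that $M$ vanishes in the degrees $(t,2t]$. Indeed, $M$ is generated in degrees at most $t$, and so is the algebra $U$, so this forces $M_{>t}=0$. We may therefore replace $M$ by $M/M_{>h}$.

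Put
$$\ell=R^{13},\qquad\lambda=7\kappa^2\ell,\qquad K=R^{27\mu^2}.$$
Since $\log_2h\le110R^5$, we have $h\le2^\ell$ and $\dim M\le R(2h)^R\le2^\ell$. Also
$$8\kappa\lambda(r+\ell)\le112R^{18\mu^2+26}\le K.\tag{9}$$

For $1\le l\le\mu$, let $\mathfrak z_l=\mathfrak n\cap\mathfrak m_{>l}$ and $M^{[l]}=M/\mathfrak z_lM$. Then $M^{[1]}=M/\mathfrak nM$, $M^{[\mu]}=M$, and $[\mathfrak m,\mathfrak z_l]\subset\mathfrak z_{l+1}$.

**Claim.** $M^{[l]}$ has a majorant $\omega$ such that, for all $p\geq1$,
$$\sum_t\omega(t)t^p\le K^{p\,\varepsilon_l(p)},\qquad\text{where }\varepsilon_l(p)=\min(2^{l+1}-2,\ lp).$$

For $l=1$, take $\omega(R)=r$ and $\omega=0$ elsewhere.

Assume the claim for some $l<\mu$. Put $B_p=K^{\varepsilon_l(p)}$ and define $B_p'$ as in Proposition 6. For $1\le i\le p$ we have $2-i/p\le\min(2,p/i)$, and hence
$$(2-i/p)(\varepsilon_l(i)+1)\le\varepsilon_{l+1}(p).$$
Together with (9), this gives
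$$2\lambda(r+\ell)B'_p\le K^{\varepsilon_{l+1}(p)}.\tag{10}$$

For an integer $L\ge1$, put $t=\lambda L$, $D=6\kappa^2L$ and $\rho_L=\inf_p(B_p'/L)^p$. Then $t\ge d+D\ln\dim M$. Proposition 6, with $\mathfrak z=\mathfrak z_l$, shows that every quotient of $M^{[l+1]}$ satisfies the hypothesis of Lemma 3 with $\rho=\rho_L$.

Let $\mathcal I$ be a graded two-sided ideal. Apply Lemma 3 to $M^{[l+1]}/\mathcal IM^{[l+1]}$, truncated above degree $2t$. This truncation is annihilated by $\mathcal I+U_{>2t}$, so
$$\dim\big(M^{[l+1]}/\mathcal IM^{[l+1]}\big)_{(t,2t]}\le\rho_L\dim(U/\mathcal I)_{\le2t}.\tag{11}$$
The part of degree at most $\lambda$ has dimension at most $r\dim(U/\mathcal I)_{\le\lambda}$. Thus
$$\omega'(\lambda)=r,\qquad\omega'(2^{j+1}\lambda)=\rho_{2^j}\quad(0\le j<\ell),$$
with $\omega'=0$ elsewhere, is a majorant for $M^{[l+1]}$. By (10),
$$\sum_t\omega'(t)t^p\le r\lambda^p+\ell(2\lambda B'_p)^p\le K^{p\,\varepsilon_{l+1}(p)} .$$
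This proves the claim.

Finally, use (10) and (11) with $l=\mu-1$, $\mathcal I=0$ and $p=2N$. Since $\varepsilon_\mu(2N)\le2\beta$, every positive multiple $t$ of $\lambda$ satisfies
$$\dim M_{(t,2t]}\le(K^{2\beta}/t)^{2N}(3t)^N=(3K^{4\beta}/t)^N .$$
Choose such a $t$ with $3K^{4\beta}<t\le6K^{4\beta}$. Then $M_{(t,2t]}=0$, and $2t\le12R^{108\mu^2\beta}\le h$. ∎

## 5. Proof of Theorem A

The implications (3)⇒(2)⇒(1) in Theorem A are clear. Assume that $\dim\mathfrak c<\infty$.

Put $M_j=(\mathfrak g_{j-\mu})^*$, with the contragredient action of $\mathfrak m$. By the definition of the prolongation, $H^0(\mathfrak m,\mathfrak g)$ vanishes in degrees $\ge0$, and $H^1(\mathfrak m,\mathfrak g)$ vanishes in degrees $\ge1$. These spaces are graded dual to $\operatorname{Tor}^U_0(\Bbbk,M)$ and $\operatorname{Tor}^U_1(\Bbbk,M)$.

So $M$ has $r\le N$ generators in degrees $<\mu$, and relations in degrees $\le\mu$. The module $M/\mathfrak nM$ is the graded dual of $\mathfrak c$. We bound its top degree $d$.

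*The fundamental case.* Let $V=\mathfrak g_{-1}$ and $n=\dim V\ge2$. The space $\mathfrak a=V\oplus\bigoplus_{p\ge0}\mathfrak c_p$ is the classical prolongation of $\mathfrak c_0\subset\mathfrak{gl}(V)$. Its dual is the cokernel over $S(V)$ of a matrix of linear forms with $n$ rows. Finite-dimensionality of $\mathfrak a$ is equivalent to this matrix having rank $n$ at every point of $\mathbb P^{n-1}(\bar\Bbbk)$, and also to the rank condition [MMN, §§2–3].

Choose $2n-1$ general linear combinations of the columns. They still have rank $n$ everywhere, because failure at a given point is a condition of codimension $n$ on the choice. Their cokernel has finite length, so it is resolved by the Buchsbaum–Rim complex [E, §A2.6].

This complex has length $n$, and its last term is generated $2n-1$ degrees above the generators of the cokernel. Hence the socle of the cokernel lies $n-1$ degrees above the generators. It follows that $\mathfrak c_p=0$ for $p>n-2$. We may therefore take
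$$d=n-2+\mu\le N .$$

*The non-fundamental case.* Here $\mu\geq2$. Present $M/\mathfrak nM$ over the weighted polynomial ring $S(\mathfrak m/\mathfrak n)$, using the presentation of $M$. The $r\times r$ minors annihilate this module, have degree at most $\mu N$, and have no common zero except the origin.

Replace each variable of weight $w$ by the $w$-th power of a new variable of weight one. By Macaulay's bound, forms of degree at most $e$ in $n$ variables with no common nontrivial zero generate all forms of degree $>n(e-1)$. The old ring is a direct summand of the new one as a module over the old ring, so the same conclusion holds there. Thus we may take
$$d=\mu+\mu N^2\le(\mu N)^2 .$$

In both cases Theorem C applies with the stated $R$. It gives $M_{>h}=0$. Hence $\mathfrak g_p=0$ for $p\ge h$, and
$$\dim\mathfrak g\le N\dim U_{\le h}\le N(h+1)^N .$$

Finally, for fundamental $\mathfrak m$ and $p\geq0$, the space $\mathfrak g_{p+1}$ embeds in $\operatorname{Hom}(\mathfrak g_{-1},\mathfrak g_p)$. So $\mathfrak g_h=0$ implies $\dim\mathfrak g<\infty$. ∎

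## 6. Proof of Theorem B

### The upper bound

**Proposition 7.** In Theorem C, suppose that $M\ne0$, that $\mu=2$, and that $\mathfrak m$ is generated by $\mathfrak m_1$, of dimension $n$. Put $D=50r(d+n)^2$. Then $M$ vanishes in degrees $>d+D\ln\dim M$.

*Proof.* By Theorem C, $M$ is finite-dimensional. By Lemma 3 with $\rho=0$, it suffices to show that there is no $D$-regular quotient $Q$ with $\mathfrak nQ\ne0$. Suppose $Q$ is one, and let $A=A(Q)$, with centre $C$.

Let $\theta$ be a nonzero minor of maximal size $q$ in the matrix of brackets of a basis of $\mathfrak m_1$, taken in $A$. It has degree $2q$. Some entry $z$ is nonzero, and $z^2\ne0$ by (4). So $2\le q\le n$.

Cramer's rule gives elements $p_i\in C\mathfrak m_1$, $i\in I$. By (1) and maximality, $\theta Y-\sum_{i\in I}[Y_i,Y]p_i$ is central for every $Y\in\mathfrak m_1$. Also $[p_i,p_j]\in C$, and $Q=CQ_{\le d}$ because $\mathfrak n$ maps into $C$. Hence $\theta^dQ$ lies in a $C$-submodule of $Q$ with
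$$m=r\binom{d+q}{q}$$
generators. An element $a\in A$ that kills these generators satisfies $\theta^da=0$. Therefore $\dim\theta^dA\le m\dim Q$.

Put $L=\lceil16r(d+n)^2/q\rceil$ and $\chi=\dim\theta^{d+L}C$. After setting $x_k=0$ for $k\notin I$, we have $\hat p_i=\theta x_i+p_i$. The leading-term argument of Proposition 2(b), applied to the $p^\alpha$ with $|\alpha|\le L$, gives $\binom{L+q}{q}\chi\le\dim\theta^dA$. Thus
$$\dim\theta^{2d+L}Q\le m\chi\le m^2\binom{L+q}{q}^{-1}\dim Q\le r^{2-q}\Big(\frac{\mathrm e^2}{16}\Big)^q\dim Q\le\tfrac14\dim Q .$$
Here we used $\binom{L+q}q\ge(L/q)^q$ and $\binom{d+q}q\le(\mathrm e(d+n)/q)^q$.

On the other hand, $\theta^{2d+L}$ has cost $2q(2d+L)\le34r(d+n)^2<\frac34D$. This contradicts (4). ∎

For a finite prolongation of depth two, §5 gives $r,d,n\le N$, and Theorem A gives $\ln\dim M=O(N\log N)$. Hence $\nu=O(N^4\log N)$.

### The lower bound

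Fix $k\ge1$ and put $T=4k^2+4k$. The construction is a Hermite–Padé type approximation: we build a system of finite type that has a power series solution modulo $t^T$.

*Step 1: power series.* Put
$$\Pi_j(x)=\prod_{i=0}^{j-1}(x+4i+3),\qquad P_k(x)=\prod_{i=0}^{k-1}(x-4ki).$$
For $j=k-1,\dots,0$, define $\tau_j\in\mathbb Q$ and a monic polynomial $P_j$ of degree $j$ by
$$P_{j+1}(x)=(x+4j+2)P_j(x)+\tau_j\Pi_j(x).\tag{12}$$
This is possible because $\Pi_j(-4j-2)$ is odd, hence nonzero. In particular $P_0=1$.

Write $\exp(t^2/2)=\sum a_st^s$, so that $a_s=(s+2)a_{s+2}$. For $i\in\mathbb Z/2k$, let $\phi_i$ be the sum of the terms with $s\equiv2i\pmod{4k}$. For $0\le j\le k$, put
$$\psi_j=\sum_{s\in4k\mathbb Z_{\ge0}}\frac{P_j(s)}{\Pi_j(s)}\,a_{s+4j}\,t^{s+4j}.$$
Then $\psi_0=\phi_0$ and $\psi_k\equiv0\pmod{t^T}$. Moreover
$$\phi_{i+1}'=t\phi_i,\qquad\psi_{j+1}''=t^2\psi_j+\tau_j\phi_{2j+1}\quad(0\le j<k).\tag{13}$$
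To check the second identity, compare coefficients of $t^{s+4j+2}$. The resulting equation is (12) at $x=s$, multiplied by $a_{s+4j+2}/\Pi_j(s)$.

*Step 2: a module.* Let $\mathfrak h=\langle X,Y,Z=[X,Y]\rangle$ be the Heisenberg algebra, with degrees $1,1,2$. Let $M$ have degree-zero generators $e_i$ ($i\in\mathbb Z/2k$) and $g_1,\dots,g_{k-1}$. With the conventions $g_0=e_0$ and $g_k=0$, impose the relations
$$Xe_{i+1}=Ye_i,\qquad X^2g_{j+1}=Y^2g_j+\tau_jZe_{2j+1}\quad(0\le j<k).$$
Then $\dim M_0=3k-1$ and $\dim M_1=4k-2$. The map $X:M_0\to M_1$ is injective, since every nonzero combination of the linear relations involves $Y$.

The space $\bigoplus_{0\le j<T}\Bbbk[[t]]/(t^{T-j})$ is an $\mathfrak h$-module graded by $j$, where $X,Y,Z$ are induced by $d/dt$, $t$ and $1$. By (13), the assignment $e_i\mapsto\phi_i$, $g_j\mapsto\psi_j$ defines a homomorphism from $M$ to this module. The image of $Z^{T/2-1}e_0$ has constant term $1$. Hence $M_{T-2}\ne0$.

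*Step 3: a prolongation.* Put $E_p=(M_{p+2})^*$, and give $\mathfrak h$ its negative grading. Form the graded Lie algebra $\mathfrak s=\mathfrak h\ltimes E$, with $E$ abelian. Let $\mathfrak m=\mathfrak s_{<0}$ and $\mathfrak g_0=E_0$.

The algebra $\mathfrak m$ has depth two and dimension $3+(3k-1)+(4k-2)=7k$. It is fundamental because $X:M_0\to M_1$ is injective.

Since $M_0$ generates $M$, no nonzero element of $\mathfrak s_{\ge0}$ commutes with $\mathfrak m$. So $\mathfrak s$ embeds in the prolongation $\mathfrak g$ of $(\mathfrak m,\mathfrak g_0)$, and
$$\nu\ge T-4\ge4k^2 .$$

It remains to check the rank condition, over $\bar\Bbbk$. An element of $\mathfrak c_0$ is a functional on $M_2$ that vanishes on $ZM_0$. If it has rank one on $\mathfrak g_{-1}$, it commutes with $yX-xY$ for some $(x,y)\ne(0,0)$. It then factors through the degree two part of $M/(Z,yX-xY)M$.

That space has generators $e_i,g_j$ and relations
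$$xe_{i+1}=ye_i,\qquad x^2g_{j+1}=y^2g_j,\qquad g_0=e_0,\qquad g_k=0 .$$
If $x=0$ or $y=0$, all the generators vanish at once. Otherwise $g_k=0$ forces every $g_j$ to vanish, including $g_0=e_0$, and then every $e_i$ vanishes. So the functional is zero, a contradiction.

The rank condition therefore holds, and $\nu<\infty$. ∎

**Remark.** In depth two, the bound $\log\dim\mathfrak g=O(N\log N)$ is optimal up to the logarithm. Take the semidirect product of $\langle\partial_1,\dots,\partial_m\rangle$ with the span of the square-free monomials in $x_1,\dots,x_m$. Put the $\partial_i$ in degree $-1$ and monomials of degree $j$ in degree $j-2$. Its negative part is a Heisenberg algebra with $N=2m+1$. The rank condition holds because no symmetric matrix with zero diagonal has rank one. So the prolongation is finite, of dimension at least $2^m$.

## References

[AL] M. Aschenbrenner, A. Leykin, *Degree bounds for Gröbner bases in algebras of solvable type*, arXiv:0710.4945.

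[C] S. C. Coutinho, *A Primer of Algebraic D-modules*, Cambridge University Press, 1995.

[CG] L. Corwin, F. P. Greenleaf, *Representations of Nilpotent Lie Groups and Their Applications, Part I*, Cambridge University Press, 1990.

[D] J. Dixmier, *Enveloping Algebras*, American Mathematical Society, 1996.

[DR] B. Doubrov, O. Radko, *Graded nilpotent Lie algebras of infinite type*, J. Lie Theory 20 (2010), 525–541.

[DZ1] B. Doubrov, I. Zelenko, *Vector distributions with very large symmetries via rational normal curves*, arXiv:2004.07201.

[DZ2] B. Doubrov, I. Zelenko, *Generalized pseudo-product structures and finite type distributions via abnormal extremals*, arXiv:2605.12307.

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[GM] J. Gregorovič, F. Meylan, *Construction of counterexamples to the 2-jet determination Chern–Moser theorem in higher codimension*, arXiv:2010.10220.

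[MMN] S. Marini, C. Medori, M. Nacinovich, *$\mathfrak L$-prolongations of graded Lie algebras*, arXiv:1806.09376.

[OW] A. Ottazzi, B. Warhurst, *Contact and 1-quasiconformal maps on Carnot groups*, J. Lie Theory 21 (2011), 787–811.

[S] D. C. Spencer, *Overdetermined systems of linear partial differential equations*, Bull. Amer. Math. Soc. 75 (1969), 179–239.

[T] N. Tanaka, *On differential systems, graded Lie algebras and pseudogroups*, J. Math. Kyoto Univ. 10 (1970), 1–82.
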